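\documentclass[10pt,reqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\ccn}{\mathrm{ccn}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Covering Numbers of Characters of the Symmetric Group via a Single Hook}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kundu and Velmurugan bounded by $\lceil 2(n-1)/3\rceil$ the covering number of
every irreducible character of $S_n$ other than the trivial character, the
standard character and their sign twists. We give a short proof which needs no
computer and no separate treatment of rectangular partitions. The square of each
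such character contains the hook character indexed by $(n-3,1^3)$, and we find
the powers of this hook by the Pieri rule. We also show that the bound has
exactly two exceptions, both in $S_6$.
\end{abstract}

\maketitle

\section{Introduction}

For a character $\chi$ of a finite group $G$, write $c(\chi)\subseteq\irr(G)$
for its set of irreducible constituents. The covering number $\ccn(\chi;G)$ is
the smallest $k\geq 1$ with $c(\chi^k)=\irr(G)$. Its study goes back to Arad,
Chillag, and Herzog (see \cite{ach}), and Zisser (see \cite{zi}) found its
largest value for the alternating groups. Now let $n\geq 5$, and let
$\chi_\lambda$ be the irreducible character of $S_n$ attached to
$\lambda\vdash n$. Miller (see \cite{mi}) showed that the largest covering number
of a non-linear $\chi_\lambda$ is $n-1$, attained at $\lambda=(n-1,1)$. Kundu and
Velmurugan (see \cite[Theorem 1.1]{kv}) then found the next largest value. Our
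aim is a simple proof of their theorem, in the following form.

\begin{theorem}\label{T1}
Let $n\geq 5$, and let $\lambda\vdash n$ be different from $(n)$, $(1^n)$,
$(n-1,1)$ and $(2,1^{n-2})$. Then
\[
\ccn(\chi_\lambda;S_n)\leq\left\lceil\frac{2(n-1)}{3}\right\rceil,
\]
unless $n=6$ and $\lambda\in\{(3,3),(2^3)\}$, in which case
$\ccn(\chi_\lambda;S_6)=5$. The bound is attained for $\lambda=(n-2,2)$ and
$\lambda=(2^2,1^{n-4})$.
\end{theorem}

The two exceptions are not listed in the arXiv version of \cite{kv}, whose
numbering we follow. They cannot be avoided, since the outer automorphism of
$S_6$ exchanges $\chi_{(2^3)}$ and $\chi_{(5,1)}$.

The proof in \cite{kv} begins with formulas for three multiplicities in
$\chi_\lambda^2$, obtained from the Littlewood--Richardson rule, and checks their
positivity case by case. Rectangular partitions need a second argument, which
relies on a lemma of Miller and on Murnaghan's tables, and $n\leq 11$ is done by
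computer. We use only one constituent of $\chi_\lambda^2$, namely
$\chi_{(n-3,1^3)}$. It is present whether or not $\lambda$ is a rectangle, and
the following theorem shows that it is enough.

\begin{theorem}\label{T2}
Let $r\in\{2,3\}$ and $n\geq 2r+1$. Then
$\ccn(\chi_{(n-r,1^r)};S_n)=\lceil (n-1)/r\rceil$.
\end{theorem}

The case $r=2$ is \cite[Theorem 1.3(1)]{kv}. We have not found the case $r=3$ in
the literature. The same preparation also gives a short proof of
\cite[Theorem 1.3(2)]{kv}, where again two small values of $n$ must be set apart.

\begin{theorem}\label{T3}
Let $n\geq 5$ and $r=\lfloor (n-1)/2\rfloor$. Then $\ccn(\chi_{(n-r,1^r)};S_n)$
equals $\lceil\log_2\lfloor\sqrt n\rfloor\rceil+1$ if $n\neq 6,8$, and equals $3$
if $n=6,8$.
\end{theorem}

Several ingredients have earlier sources. The plan of taking powers of known
constituents of $\chi_\lambda^2$ is that of \cite{zi,mi,kv}. Exact formulas for
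the multiplicity of $\chi_{(n-3,1^3)}$ in $\chi_\lambda^2$ are known (see
\cite{va} and \cite[Lemma 4.4]{kv}), and this constituent already plays an
auxiliary role for rectangles in \cite{kv}. Products of two hook characters were
decomposed by Remmel \cite{re} and Rosas \cite{ro}, and our
Lemma~\ref{square_formula} is a case of Littlewood's formula for stable Kronecker
products \cite[Theorem IX]{li}. The exchange of horizontal and vertical strips
in Lemma~\ref{descent} is a case of \cite[Proposition 3.1]{bl}, which is applied
to $(n-2,1^2)$ in \cite{kv}. None of these results is assumed below. What we add
is the reduction to one hook, and an induction on the statistic $w$ of
\eqref{weight} that controls its powers.

\medskip

Sect.~2 fixes notation and lists the textbook facts that we need. In Sect.~3, we
find the constituents of the square of a hook character. Theorems~\ref{T1}
and~\ref{T2} are proved in Sect.~4. Sect.~5, which is not needed for them,
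contains the proof of Theorem~\ref{T3}.

\section{Basic results on characters of $S_n$}

We write $\epsilon$ for the sign character and $l(\nu)$ for the number of parts
of $\nu$. The characters of $S_n$ are real, and
$\chi_{\lambda'}=\epsilon\chi_\lambda$. Hence
$\chi_{\lambda'}^2=\chi_\lambda^2$, and $\chi_\lambda$ and $\chi_{\lambda'}$ have
the same covering number.

\subsection{Symmetric functions}
Our reference is \cite[Chapter I]{mac}. The Frobenius characteristic $\ch$ sends
$\chi_\lambda$ to the Schur function $s_\lambda$, and it turns induction from
Young subgroups into multiplication. The \emph{Pieri rule} says that
$s_\kappa h_t$ (resp.\ $s_\kappa e_t$) is the sum of those $s_\nu$ for which
$\nu/\kappa$ consists of $t$ boxes in distinct columns (resp.\ rows). Such a skew
shape is a horizontal (resp.\ vertical) strip.

For a symmetric function $f$, put $f^+=f(1,x_1,x_2,\ldots)$. The map
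$f\mapsto f^+$ is a ring homomorphism, with $e_a^+=e_a+e_{a-1}$ and
$h_t^+=h_0+\cdots+h_t$. More generally, $s_\alpha^+$ is the sum of the $s_\beta$
for which $\alpha/\beta$ is a horizontal strip of any size.

\subsection{Exterior powers}
Let $P$ be the permutation module with basis $v_1,\ldots,v_n$, and let
$U\subset P$ consist of the vectors with coordinate sum zero. The module
$\ext^rU$ affords the hook character $\eta_r:=\chi_{(n-r,1^r)}$ (see
\cite[Proposition 3.12 and Exercise 4.6]{fh}). With $\eta_{-1}=\eta_n=0$, the
character of $\ext^rP$ is
\[
\pi_r:=\ind_{S_r\times S_{n-r}}^{S_n}(\epsilon\otimes 1)=\eta_r+\eta_{r-1}.
\]
A tensor product of $k$ exterior powers of $P$ has a basis indexed by tuples
$(I_1,\ldots,I_k)$ of subsets of $\{1,\ldots,n\}$, which $S_n$ permutes up to
sign. The Venn diagram of a tuple has $2^k$ cells, and the stabilizer of the
tuple is the Young subgroup of these cells. Call a cell odd or even according to
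the number of sets $I_j$ in which it lies. A transposition inside a cell
multiplies the basis vector by $-1$ exactly when the cell is odd. Thus the orbit
of the tuple spans a submodule with characteristic
\begin{equation}\label{venn}
\prod_{C\text{ odd}}e_{|C|}\prod_{C\text{ even}}h_{|C|}.
\end{equation}

\subsection{Powers of characters}
The set $c(\chi\rho)$ depends only on $c(\chi)$ and $c(\rho)$, and it grows with
them. Multiples of the regular character show that $c(\chi^k)=\irr(S_n)$ for all
$k\geq\ccn(\chi;S_n)$. In the next lemma, (1) is \cite[Lemma 3.6(2)]{kv} and (2)
occurs in \cite{mi}. We include the proofs.

\begin{lemma}\label{basic}
Let $\chi$ and $\rho$ be characters of $S_n$.
\begin{enumerate}
\item If $c(\chi)\subseteq c(\rho)$ and $c(\chi^i)=c(\rho^i)$ for some $i\geq1$,
then $c(\chi^k)=c(\rho^k)$ for all $k\geq i$.
\item If $\chi$ is irreducible and non-linear, and
$c(\rho)\supseteq\irr(S_n)\setminus\{\epsilon\}$, then $c(\rho\chi)=\irr(S_n)$.
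\item If a module affording $\rho$ is spanned by vectors each of which is fixed
by some transposition, then $\epsilon\notin c(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equality for $k$ gives
$c(\rho^{k+1})=c(\chi^k\rho)\subseteq c(\chi\rho^k)=c(\chi^{k+1})
\subseteq c(\rho^{k+1})$.

(2) For $\psi\in\irr(S_n)$, the character $\chi\psi$ has degree at least $2$ and
contains $\epsilon$ at most once. So it has another constituent, and
$\langle\rho\chi,\psi\rangle=\langle\rho,\chi\psi\rangle>0$.

(3) The element $\sum_g\epsilon(g)g$ kills each of these vectors.
\end{proof}

\section{Kronecker squares of hook characters}

In this section, $1\leq r\leq (n-1)/2$. Define a linear map $f\mapsto[f]$ from
symmetric functions to class functions on $S_n$ by
\[
[s_\alpha]=\begin{cases}
\chi_{(n-|\alpha|,\alpha)}&\text{if } n-|\alpha|\geq\alpha_1,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{square_formula}
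We have
$\displaystyle \pi_r^2=\sum_{a+t=r}[(e_a^2h_t)^+]$ and
$\displaystyle \eta_r^2=\sum_{a+t\leq r}[e_a^2h_t]$, where $a,t\geq 0$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{pieri}
s_\alpha h_{n-|\alpha|}=\ch\,[s_\alpha^+]
\qquad\text{if } |\alpha|+\alpha_1\leq n+1.
\end{equation}
Indeed, by the Pieri rule, the left side is the sum of the
$s_{(n-|\beta|,\beta)}$ such that $\alpha/\beta$ is a horizontal strip and
$n-|\beta|\geq\alpha_1$. This inequality is automatic for $\beta\neq\alpha$, and
for $\beta=\alpha$ it says that $[s_\alpha]\neq0$.

Let $i,j\leq r$. Sorting pairs of subsets by the size $t$ of their intersection,
we get from \eqref{venn} that
$\ch(\pi_i\pi_j)=\sum_t e_{i-t}e_{j-t}h_t\,h_{n-(i+j-t)}$. Any $s_\alpha$ in
$e_{i-t}e_{j-t}h_t$ has $\alpha_1\leq t+2$, so
$|\alpha|+\alpha_1\leq i+j+2\leq n+1$. Hence \eqref{pieri} gives
\begin{equation}\label{pipi}
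\pi_i\pi_j=\sum_t[(e_{i-t}e_{j-t}h_t)^+].
\end{equation}
The case $i=j=r$ is the first formula. For the second, put
\[
F=\sum_{a,b,t\geq0}e_ae_bh_t\,y^{a+t}z^{b+t},
\qquad\text{so that}\qquad F^+=\frac{(1+y)(1+z)}{1-yz}\,F.
\]
Modulo $y^{r+1}$ and $z^{r+1}$, \eqref{pipi} reads
\[
(1+y)(1+z)\sum_{i,j}\eta_i\eta_j\,y^iz^j=\sum_{i,j}\pi_i\pi_j\,y^iz^j
\equiv\frac{(1+y)(1+z)}{1-yz}\,[F].
\]
Cancel the unit $(1+y)(1+z)$ and compare the coefficients of $y^rz^r$.
\end{proof}

For $\nu\vdash n$, define
\begin{equation}\label{weight}
w(\nu)=n-\nu_1+\max(\nu_2-2,0).
\end{equation}
If $\nu_1\geq2$, then $\max(\nu_2-2,0)\leq\nu_1-2$. Therefore
\begin{equation}\label{maxweight}
w((1^n))=n-1,\qquad\text{and}\qquad w(\nu)\leq n-2\ \text{ for }\nu\neq(1^n).
\end{equation}

\begin{proposition}\label{square}
We have
$c(\eta_r^2)=c(\pi_r^2)=\{\chi_\nu\mid \nu_3\leq2,\ w(\nu)\leq 2r\}$.
\end{proposition}

\begin{proof}
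Let $X$ be the set of partitions $\alpha$ with $\alpha_2\leq2$ and
$|\alpha|+\max(\alpha_1-2,0)\leq2r$. We claim that $s_\alpha$ occurs in some
$e_a^2h_t$ with $a+t\leq r$ if and only if $\alpha\in X$. By the Pieri rule,
$s_\alpha$ occurs in $e_a^2h_t$ exactly when $\alpha$ is obtained by adding a
horizontal strip of size $t$ to a partition of $2a$ with at most two columns.

In that case, $\alpha_2\leq2$ and
$|\alpha|+\max(\alpha_1-2,0)\leq(2a+t)+t$, which proves one direction.
Conversely, let $\alpha\in X$. Delete the boxes beyond the second column, all of
which are in the first row. If an odd number of boxes remains, delete one corner
box as well. We have removed a horizontal strip of size
$t\leq\max(\alpha_1-2,0)+1$ and left $2a$ boxes, say. Then
$2(a+t)=|\alpha|+t\leq2r+1$, so $a+t\leq r$. This proves the claim.

Lemma~\ref{square_formula} now gives the description of $c(\eta_r^2)$. Since $X$
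is closed under removing boxes, it also gives $c(\pi_r^2)\subseteq c(\eta_r^2)$.
The reverse inclusion holds because $\eta_r\in c(\pi_r)$.
\end{proof}

Two remarks will be used below. If $r\leq3$, the condition $\nu_3\leq2$ can be
dropped, because $\nu_3\geq3$ forces $w(\nu)\geq7$. Also, $\eta_r\in c(\eta_r^2)$,
and so $c(\eta_r^{k-1})\subseteq c(\eta_r^k)$ for all $k\geq2$.

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

We first show that multiplication by $\pi_r$ can lower $w$ by $r$.

\begin{lemma}\label{descent}
Let $r\in\{2,3\}$, and let $\nu\vdash n$ satisfy $w(\nu)>2r$. Then
$\chi_\nu\in c(\pi_r\chi_\mu)$ for some $\mu\vdash n$ with
$w(\mu)\leq w(\nu)-r$.
\end{lemma}

\begin{proof}
For $H=S_r\times S_{n-r}$, Frobenius reciprocity gives
\[
\langle\pi_r\chi_\mu,\chi_\nu\rangle
=\langle(\epsilon\otimes1)\,\res_H\chi_\mu,\ \res_H\chi_\nu\rangle .
\]
By the Pieri rule, this is positive if there is a $\kappa\vdash n-r$ such that
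one of $\nu/\kappa$ and $\mu/\kappa$ is a vertical strip and the other is a
horizontal strip.

\smallskip
\textbf{Case I}: $l(\nu)\geq r$. Obtain $\kappa$ by removing a box from each of
the last $r$ rows of $\nu$, and obtain $\mu$ by adding $r$ boxes to the first row
of $\kappa$. If $l(\nu)>r$, then $\mu_1=\nu_1+r$ and $\mu_2\leq\nu_2$. If
$l(\nu)=r$, then $\mu_1=\nu_1+r-1$ and $\mu_2=\nu_2-1$, and here $\nu_2\geq3$
because $w(\nu)>2r$. Either way, $w(\mu)\leq w(\nu)-r$.

\smallskip
\textbf{Case II}: $l(\nu)<r$. Since $w(\nu)>2r$, we have $r=3$ and $\nu=(a,b)$
with $b\geq5$. Take $\kappa=(a,b-3)$ and $\mu=(a+1,b-2,1)$. Then
$w(\mu)=w(\nu)-3$.
\end{proof}

\begin{proposition}\label{powers}
Let $r\in\{2,3\}$, $n\geq2r+1$ and $k\geq2$. Then $c(\eta_r^k)$ contains every
$\chi_\nu$ with $w(\nu)\leq rk$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=2$ being Proposition~\ref{square}. Let
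$k\geq3$. If $w(\nu)\leq2r$, then $\chi_\nu\in c(\eta_r^2)\subseteq c(\eta_r^k)$.
Otherwise, Lemma~\ref{descent} and the induction hypothesis give
$\chi_\nu\in c(\pi_r\eta_r^{k-1})\subseteq c(\pi_r^k)$. Finally,
$c(\pi_r^k)=c(\eta_r^k)$ by Proposition~\ref{square} and Lemma~\ref{basic}(1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
The upper bound follows from Proposition~\ref{powers} and \eqref{maxweight}. If
$rk\leq n-2$, then any $k$ subsets of size $r$ miss two common points. Hence
$\epsilon\notin c(\pi_r^k)$ by Lemma~\ref{basic}(3), and so
$\epsilon\notin c(\eta_r^k)$.
\end{proof}

The next lemma links $\eta_3$ to all the other characters.

\begin{lemma}\label{cube}
Let $n\geq5$, and let $\lambda\vdash n$ be different from $(n)$, $(1^n)$,
$(n-1,1)$ and $(2,1^{n-2})$. Then $\eta_3\in c(\chi_\lambda^2)$.
\end{lemma}

\begin{proof}
If $\lambda$ is a hook, then $\chi_\lambda^2=\eta_r^2$ for some
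$2\leq r\leq(n-1)/2$, and Proposition~\ref{square} applies.

Otherwise, $\lambda$ contains $(2,2)$. Let $V$ afford $\chi_\lambda$, so that
$\mathrm{End}(V)$ affords $\chi_\lambda^2$ under conjugation. The difference of
$3$-cycles $(i\,j\,k)-(i\,k\,j)$ is alternating in $i,j,k$. Letting it act on
$V$, we get an $S_n$-homomorphism
\[
\phi:\ext^3P\to\mathrm{End}(V),\qquad
v_i\wedge v_j\wedge v_k\mapsto(i\,j\,k)-(i\,k\,j).
\]
As $\ext^3U$ is irreducible, it suffices to show that $\phi(u)\neq0$ for one
$u\in\ext^3U$. Take
\begin{align*}
u&=(v_1-v_4)\wedge(v_2-v_4)\wedge(v_3-v_4)\\
&=v_1\wedge v_2\wedge v_3+v_1\wedge v_4\wedge v_2
 +v_1\wedge v_3\wedge v_4+v_2\wedge v_4\wedge v_3 .
\end{align*}
By the branching rule, $V$ has an $S_4$-submodule $V_0$ affording $\chi_{(2,2)}$.
The kernel of $S_4$ on $V_0$ is the Klein four-group, and the cycles $(1\,2\,3)$,
$(1\,4\,2)$, $(1\,3\,4)$, $(2\,4\,3)$ are conjugate under this group. So all four
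act on $V_0$ as the same operator $C$ of order $3$, and $\phi(u)$ acts on $V_0$
as $4(C-C^{-1})\neq0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Put $\chi=\chi_\lambda$. Suppose first that $n\geq7$, and let
$k=\lfloor n/3\rfloor\geq2$. By Lemma~\ref{cube} and Proposition~\ref{powers},
\[
c(\chi^{2k})\supseteq c(\eta_3^k)\supseteq\{\chi_\nu\mid w(\nu)\leq3k\}.
\]
If $n=3k$ or $3k+1$, the last set is $\irr(S_n)$ by \eqref{maxweight}, and
$2k=\lceil2(n-1)/3\rceil$. If $n=3k+2$, it is $\irr(S_n)\setminus\{\epsilon\}$.
Then $c(\chi^{2k+1})=\irr(S_n)$ by Lemma~\ref{basic}(2), and
$2k+1=\lceil2(n-1)/3\rceil$.

\medskip
For $n=5,6$, the bound to be proved is $3,4$ respectively. The hooks that occur
are $(n-2,1^2)$ and its conjugate, and Theorem~\ref{T2} covers them. Up to
conjugation, $(3,2)$, $(3,2,1)$, $(4,2)$ and $(3,3)$ remain.

For $\lambda=(3,2)$, the character $\chi^2$ is $25$ at the identity, $0$ on the
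$5$-cycles and $1$ elsewhere. So, for a $5$-cycle $g$ and $\psi\in\irr(S_5)$,
\[
\langle\chi^2,\psi\rangle=\langle1,\psi\rangle+\tfrac15(\psi(1)-\psi(g)).
\]
Non-linear irreducible characters of $S_5$ are faithful, so this is positive for
$\psi\neq\epsilon$. Now apply Lemma~\ref{basic}(2).

For $n=6$, we have $\eta_3^2=\eta_2^2$. Hence
$c(\chi^4)\supseteq\irr(S_6)\setminus\{\epsilon\}$ by Lemma~\ref{cube},
Proposition~\ref{square} and \eqref{maxweight}. By Lemma~\ref{basic}(2), the
covering number is at most $4$ if $\epsilon\in c(\chi^4)$, and is $5$ otherwise.
For the self-conjugate partition $(3,2,1)$, we have $1,\epsilon\in c(\chi^2)$,
and so $\epsilon\in c(\chi^4)$. The values
\[
\begin{array}{c|rrrrrrrrrrr}
\text{class}&1^6&21^4&2^21^2&2^3&31^3&321&3^2&41^2&42&51&6\\ \hline
\text{size}&1&15&45&15&40&120&40&90&90&144&120\\
\epsilon&1&-1&1&-1&1&-1&1&-1&1&1&-1\\
\chi_{(4,2)}&9&3&1&3&0&0&0&-1&1&-1&0\\
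\chi_{(3,3)}&5&1&1&-3&-1&1&2&-1&-1&0&0
\end{array}
\]
give $\langle\chi_{(4,2)}^4,\epsilon\rangle=6$ and
$\langle\chi_{(3,3)}^4,\epsilon\rangle=0$, as required.

\medskip
For the last assertion, we use the count that is familiar from bases for the
action of $S_n$ on $2$-subsets (see \cite{ha}). The permutation character of this
action contains $\chi_{(n-2,2)}$. So if $\epsilon\in c(\chi_{(n-2,2)}^k)$, then
by Lemma~\ref{basic}(3) some $k$-tuple of $2$-subsets is fixed by no
transposition. The graph on $\{1,\ldots,n\}$ with these edges has at most one
isolated vertex and no component with exactly two vertices. A component with
$m\geq3$ vertices has at least $m-1\geq2m/3$ edges. Hence $k\geq2(n-1)/3$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We compare the middle hook with the character $\tau=\pi_0+\cdots+\pi_n$ of the
whole exterior algebra of $P$. The following lemma is a case of the hook theorem
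of Berele and Regev \cite{br}.

\begin{lemma}\label{exterior}
Let $k\geq1$ and $m=2^{k-1}$. Then $c(\tau^k)=\{\chi_\nu\mid\nu_{m+1}\leq m\}$.
In particular, $\ccn(\tau;S_n)=\lceil\log_2\lfloor\sqrt n\rfloor\rceil+1$.
\end{lemma}

\begin{proof}
By \eqref{venn}, $\ch(\tau^k)$ is the sum of all products
$h_{a_1}\cdots h_{a_m}e_{b_1}\cdots e_{b_m}$ of degree $n$. Starting from the
empty diagram, $m$ horizontal strips followed by $m$ vertical strips give
$\nu_{m+1}\leq m$. Conversely, such a $\nu$ is built from its first $m$ rows and
then the remaining parts of its first $m$ columns. Every $\nu\vdash n$ satisfies
$\nu_{m+1}\leq m$ if and only if $(m+1)^2>n$, that is,
$m\geq\lfloor\sqrt n\rfloor$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
For $5\leq n\leq8$, the result is contained in Theorem~\ref{T2}. Let $n\geq9$ and
$\eta=\eta_r$. Since $2r\geq n-2$, Proposition~\ref{square}, \eqref{maxweight}
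and Lemma~\ref{exterior} give $c(\tau^2)=c(\eta^2+\epsilon)$. Moreover,
$\epsilon\tau=\tau$ and $1,\epsilon\eta\in c(\eta^2)\subseteq c(\eta^3)$.
Therefore
\[
c(\tau^3)=c(\tau\eta^2+\tau)=c(\tau\eta^2)\subseteq c(\tau^2\eta)
=c(\eta^3+\epsilon\eta)=c(\eta^3).
\]
As $\eta\in c(\tau)$, Lemma~\ref{basic}(1) gives $c(\eta^k)=c(\tau^k)$ for all
$k\geq3$. Since $\ccn(\eta;S_n)\geq\ccn(\tau;S_n)\geq3$, the two covering numbers
are equal.
\end{proof}

\end{document}
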